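\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hpd}{\natural}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tJ}{\tilde{\mathbf{J}}}
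\newcommand{\vV}{V^{\vee}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[HPD for categorical joins]{A short proof of homological projective duality for categorical joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov and Perry proved that homological projective duality commutes with categorical joins. We give a short proof of their theorem in its original generality. The equivalence follows from one computation of an adjunction unit, which reduces to the cohomology of line bundles on projective bundles.
\end{abstract}

\maketitle

\section{Introduction}

Homological projective duality (HPD), due to Kuznetsov \cite{Kuz}, turns a category with a Lefschetz decomposition over a projective space into a category of the same kind over the dual space. Explicit dual pairs are hard to find, so it is valuable to be able to build new pairs from old ones. Kuznetsov and Perry \cite{KP} found a way to do this, the categorical join. From its compatibility with HPD they derived a nonlinear HPD theorem and new derived equivalences of Calabi--Yau varieties. The purpose of this paper is to prove that compatibility by a short and direct argument.

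\subsection{HPD and categorical joins}

A Lefschetz category over $\bP(V)$ is a $\bP(V)$-linear category $\cA$ with a suitable subcategory $\cA_0$, its center. Its HPD category $\cA^\hpd$ is a subcategory of the universal hyperplane section $\bH(\cA)$. Two Lefschetz categories $\cA^1$ and $\cA^2$ have a resolved join $\tJ(\cA^1,\cA^2)$, which is a $\bP^1$-bundle over $\cA^1 \otimes \cA^2$. The categorical join $\cJ(\cA^1,\cA^2)$ is cut out of it by conditions along two sections. The definitions are recalled in \S\ref{section-HPD} and \S\ref{section-joins}.

\begin{theorem}[{\cite[Theorem 4.1]{KP}}]
\label{theorem-main}
Let $V_1$ and $V_2$ be vector bundles on a quasi-compact separated scheme $S$. For $k=1,2$, suppose that $\cA^k$ is a Lefschetz category over $\bP(V_k)$ which is right strong and moderate. Then
\[
\cJ(\cA^1,\cA^2)^\hpd \simeq \cJ((\cA^1)^\hpd,(\cA^2)^\hpd)
\]
as Lefschetz categories over $\bP(\vV_1 \oplus \vV_2)$.
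\end{theorem}

We do not compare the two sides directly. We work with an adjunction between the categories that contain them,
\[
\Phi^* \colon \bH(\tJ(\cA^1,\cA^2)) \rightleftarrows \tJ((\cA^1)^\hpd,(\cA^2)^\hpd) \colon \Phi .
\]
The category on the left is an iterated projective bundle over $\cA^1 \otimes \cA^2$, so it has obvious generators. Some of them generate a subcategory $\cN$ whose orthogonal is $\cJ(\cA^1,\cA^2)^\hpd$. We check on generators that $\Phi^*$ kills $\cN$ and that the cone of the unit $\mathrm{id} \to \Phi\Phi^*$ takes values in $\cN$. It follows formally that $\Phi^*$ is fully faithful on $\cN^\perp$, and its values on the generators identify both its image and the image of the center.

The computation of the unit works because two ranges of integers agree. Let $N_k$ be the rank of $V_k$. Projecting a pullback from $\cA^k$ to $(\cA^k)^\hpd$ introduces only the twists $\cO(-t)$ with $0 \le t \le N_k-2$ (Lemma~\ref{lemma-projection}). In this same range, pushforward along the birational morphism entering $\Phi$ takes line bundles to line bundles (Lemma~\ref{lemma-pushforward}, for bundles of ranks $N_k-1$).

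No result of \cite{KP} is assumed; in particular, we construct the Lefschetz structure of the join. Apart from generalities on linear categories and Lefschetz decompositions, we quote only the fact that the HPD of a Lefschetz category is a Lefschetz category (Theorem~\ref{theorem-dual-lefschetz}). This fact is already needed to state Theorem~\ref{theorem-main}.

\subsection{Earlier proofs}

We know of two proofs of Theorem~\ref{theorem-main}, and we borrow from both.

The functor $\Phi$ is that of Kuznetsov and Perry (see Remark~\ref{remark-functor}), and the idea of exploiting linearity to reduce to generating objects is also theirs. They characterize the center of an HPD category using exterior powers of the cohomology bundle of a monad, compare three such monads on a double resolved join, and conclude by a criterion for a functor between Lefschetz categories to be an equivalence \cite[\S2.3, \S4, Lemma 2.7]{KP}. These steps are not needed here. Our \S\ref{subsection-join-lefschetz} is a condensed form of their argument in \cite[\S3.4]{KP}, arranged so that no prior description of the orthogonal to the categorical join is required. Lemma~\ref{lemma-projection} is a variant of results of Kuznetsov \cite[Lemma 5.6]{Kuz} and Perry \cite[Lemmas 7.2, 7.3, 7.8]{Per} which are quoted in \cite{KP}; we include a proof.

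Jiang and Leung \cite{JL} gave a second proof, for admissible subcategories of derived categories over a smooth base in characteristic zero, as part of a duality between joins and intersections. They introduce an intermediate double HPD category and compare it with each side separately, following the ``chess game'' strategy of \cite{JLX}. The correspondence \eqref{eq-correspondence} below comes from their work, where our scheme $Z$ is the double universal hyperplane. We need neither the intermediate category nor any semiorthogonal decomposition of a blowup.

Our contribution is the argument of \S\ref{subsection-proof}, which replaces these comparisons by the computation of the unit.

\subsection{Conventions}

Schemes are quasi-compact, separated, and defined over $S$. Unadorned products and tensor products of categories are over $S$. Vector bundles have constant rank, $\bP(V)$ parameterizes lines in $V$, and functors are derived. We push forward only along morphisms $g$ of smooth projective $S$-schemes. For these, $g_*$ preserves perfect complexes and $g^*$ has the left adjoint $g_! = g_*(-\otimes\omega_g)$, where $\omega_g$ is the relative dualizing complex.

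As in \cite{KP,Per}, a \emph{$T$-linear category} is a $\Perf(T)$-module in small idempotent-complete stable $\infty$-categories. Subcategories are full and thick, and generation allows shifts, cones and direct summands. The \emph{$T$-span} of a class of objects is the subcategory generated by their tensor products with objects of $\Perf(T)$. For a $T$-scheme $X$ we put $\cC_X = \cC \otimes_{\Perf(T)} \Perf(X)$, and we write $F_X \in \cC_X$ for the pullback of $F \in \cC$. The following standard facts about $T$-linear categories are used throughout.

\begin{enumerate}[label=(F\arabic*), leftmargin=*, itemsep=2pt]
\item \label{F-generators}
The objects $C \boxtimes D$ generate $\cC \otimes_{\Perf(T)} \cD$ \cite[Lemma 2.7]{Per}. For categories of perfect complexes, tensor products correspond to derived fiber products \cite[Theorem 1.2]{BFN}.

\item \label{F-adjoints}
Adjoints of linear functors are linear, and adjunctions, with their units, are compatible with tensor products \cite[Lemmas 2.11, 2.12]{Per}. In particular, the functors $g_!, g^*, g_*$, their adjunctions and the projection formula pass to the categories $\cC_X$.

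\item \label{F-sod}
Linear semiorthogonal decompositions $\cC = \langle \cC_i \rangle$ and $\cD = \langle \cD_j \rangle$ give one of $\cC \otimes_{\Perf(T)} \cD$, with components $\cC_i \otimes_{\Perf(T)} \cD_j$ in any order refining the product order. Tensor products of admissible linear subcategories are admissible \cite[Lemmas 3.15, 3.17]{Per}.

\item \label{F-bundle}
If $\rho \colon \bP(W) \to T$ is the projectivization of a bundle of rank $r \ge 1$, then $\rho^*$ is fully faithful and $\cC_{\bP(W)} = \langle \rho^*\cC, \rho^*\cC(1), \dots, \rho^*\cC(r-1) \rangle$. This is Orlov's theorem \cite[Theorem 2.6]{Orl} combined with \ref{F-sod}; see \cite[\S6]{BS} for an arbitrary base.

\item \label{F-thick}
A finite semiorthogonal sequence of subcategories which generates $\cC$ is a semiorthogonal decomposition. Indeed, the required filtration of an object is functorial when it exists, so its existence passes to cones and direct summands.
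\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{section-HPD} describes the projection to the HPD category, and Section~\ref{section-joins} treats joins and their Lefschetz structure. Theorem~\ref{theorem-main} is proved in Section~\ref{section-main}.

\section{Preliminaries on HPD}
\label{section-HPD}

After recalling the definitions, we bound the twists that occur in the projection to the HPD category. Let $V$ be a vector bundle of rank $N$ on $S$, and let $H$ and $H'$ be the hyperplane classes of $\bP(V)$ and $\bP(\vV)$.

\subsection{Lefschetz categories}

\begin{definition}
A \emph{Lefschetz category} over $\bP(V)$ is a $\bP(V)$-linear category $\cA$ with an $S$-linear subcategory $\cA_0$, the \emph{center}, for which there exist $S$-linear subcategories
\[
\cA_{1-m} \subset \dots \subset \cA_{-1} \subset \cA_0 \supset \cA_1 \supset \dots \supset \cA_{m-1},
\]
with $\cA_i$ right admissible in $\cA$ for $i \ge 0$ and left admissible for $i \le 0$, that give semiorthogonal decompositions
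\begin{align}
\label{eq-right} \cA &= \langle \cA_0, \cA_1(H), \dots, \cA_{m-1}((m-1)H) \rangle, \\
\label{eq-left} \cA &= \langle \cA_{1-m}((1-m)H), \dots, \cA_{-1}(-H), \cA_0 \rangle .
\end{align}
An \emph{equivalence} of Lefschetz categories is a $\bP(V)$-linear equivalence that identifies the centers.
\end{definition}

The center determines the $\cA_i$ \cite[Lemma 6.3]{Per}; we set $\cA_i = 0$ for $|i| \ge m$. The least possible $m$ is the \emph{length}, and $\cA$ is \emph{moderate} if its length is less than $N$. For $i \ge 0$ put $\fa_i = \cA_i \cap \cA_{i+1}^\perp$, so that $\cA_i = \langle \fa_i, \dots, \fa_{m-1} \rangle$. If these \emph{primitive components} are all admissible in $\cA$, then $\cA$ is \emph{right strong}. Note that \eqref{eq-right} gives
\begin{equation}
\label{eq-twists}
\cA_i(tH) \subset \cA_t(tH) \subset {}^\perp\cA_0 \qquad \text{for } 1 \le t \le i .
\end{equation}

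\subsection{The HPD category}

Let $\delta \colon \bH \to \bP(V) \times \bP(\vV)$ be the incidence divisor, of class $H+H'$. The projection $\pi \colon \bH \to \bP(V)$ is the projectivization of the bundle
\begin{equation}
\label{eq-K}
K = \ker(\vV \otimes \cO \to \cO(H))
\end{equation}
of rank $N-1$, with relative hyperplane class $H'$. For a $\bP(V)$-linear category $\cA$, put $\bH(\cA) = \cA_{\bH}$. By \ref{F-bundle}, this category is the $\bP(\vV)$-span of $\pi^*\cA$.

\begin{definition}
The \emph{HPD category} of a Lefschetz category $\cA$ is the $\bP(\vV)$-linear category
\[
\cA^\hpd = \{\, C \in \bH(\cA) \mid \delta_*C \in \cA_0 \otimes \Perf(\bP(\vV)) \,\}.
\]
\end{definition}

Let $\cN(\cA) \subset \bH(\cA)$ be the $\bP(\vV)$-span of $\pi^*({}^\perp\cA_0)$. Since $\cA_0 \otimes \Perf(\bP(\vV))$ is the right orthogonal of ${}^\perp\cA_0 \otimes \Perf(\bP(\vV))$, the adjunction between $\delta^*$ and $\delta_*$ gives
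\begin{equation}
\label{eq-orthogonal}
\cA^\hpd = \cN(\cA)^\perp .
\end{equation}

\begin{lemma}
\label{lemma-projection}
If $\cA$ is a moderate Lefschetz category, then the inclusion $\gamma \colon \cA^\hpd \to \bH(\cA)$ has a left adjoint $\gamma^*$. The functor $\lambda = \gamma^*\pi^* \colon \cA \to \cA^\hpd$ has the following properties.
\begin{enumerate}
\item \label{projection-cone}
For $F \in \cA$, the cone of the unit $\pi^*F \to \lambda F$ lies in the subcategory generated by
\[
\pi^*({}^\perp\cA_0)(-tH'), \qquad 0 \le t \le N-2 .
\]
\item \label{projection-center}
It vanishes on ${}^\perp\cA_0$ and is fully faithful on $\cA_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\cA \ne 0$, so that the length satisfies $1 \le m \le N-1$. For $0 \le i \le m-1$, let $\cF_i = \langle \cA_0, \dots, \cA_i(iH) \rangle$, and let $\cT_i \subset \Perf(\bP(\vV))$ be the $S$-span of the line bundles $\cO(-tH')$ with $0 \le t \le m-i$. We construct morphisms
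\[
\pi^*F = C_{m-1} \to C_{m-2} \to \dots \to C_0 \qquad \text{with} \quad \delta_*C_i \in \cF_i \otimes \cT_i .
\]
Every $G \in \cA \otimes \Perf(\bP(\vV))$ fits into a triangle
\begin{equation}
\label{eq-divisor}
G(-H-H') \to G \to \delta_*\delta^*G .
\end{equation}
Taking $G = F \boxtimes \cO$ shows that $C_{m-1}$ has the required property. Given $C_i$ with $i \ge 1$, use \ref{F-sod} to obtain a triangle
\[
G \to \delta_*C_i \to G', \qquad G \in \cA_i(iH) \otimes \cT_i, \quad G' \in \cF_{i-1} \otimes \cT_i ,
\]
and let $C_{i-1}$ be the cone of the adjoint morphism $\delta^*G \to C_i$. The octahedral axiom for $G \to \delta_*\delta^*G \to \delta_*C_i$, together with \eqref{eq-divisor}, gives a triangle
\[
G(-H-H')[1] \to G' \to \delta_*C_{i-1}.
\]
As $\cA_i((i-1)H) \subset \cF_{i-1}$, its first two terms lie in $\cF_{i-1} \otimes \cT_{i-1}$, and hence so does the third.

Now $C_0 \in \cA^\hpd$. The cone of $\pi^*F \to C_0$ is an iterated extension of the objects $\delta^*G[1]$. These lie in the subcategory in~\eqref{projection-cone}, because $m-i \le N-2$ for $i \ge 1$, and in particular they lie in $\cN(\cA)$. Since $\pi^*\cA$ spans $\bH(\cA)$, we get $\bH(\cA) = \langle \cA^\hpd, \cN(\cA) \rangle$ from \eqref{eq-orthogonal} and \ref{F-thick}. So $\gamma^*$ exists, $\lambda$ kills ${}^\perp\cA_0$, and $\lambda F = C_0$, which proves~\eqref{projection-cone}.

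Finally, $\pi_*\cO(-tH') = 0$ for $1 \le t \le N-2$, so by~\eqref{projection-cone} the cone of the unit $F \to \pi_*\lambda F$ lies in ${}^\perp\cA_0$. If $F \in \cA_0$ it also lies in $\cA_0$, because $\pi_*(\cA^\hpd) \subset \cA_0$, and therefore vanishes. Thus $\lambda$ is fully faithful on $\cA_0$.
\end{proof}

We put $\cA^\hpd_0 = \lambda(\cA_0)$. By part~\eqref{projection-center}, this is also the essential image of $\lambda$ on all of $\cA$. The next result, due to Kuznetsov \cite{Kuz} in the commutative case, supplies the Lefschetz structures on the HPD categories in Theorem~\ref{theorem-main}.

\begin{theorem}[{\cite[Theorem 8.7]{Per}}]
\label{theorem-dual-lefschetz}
If $\cA$ is a right strong, moderate Lefschetz category over $\bP(V)$, then $\cA^\hpd$ is a Lefschetz category over $\bP(\vV)$ with center $\cA^\hpd_0$.
\end{theorem}

\section{Categorical joins}
\label{section-joins}

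In \S\ref{subsection-resolved} we push forward some line bundles from the resolved join, and in \S\ref{subsection-join-lefschetz} we construct the Lefschetz structure of the categorical join. From now on $V = V_1 \oplus V_2$, where $V_k$ has rank $N_k \ge 1$. We write $H_k$ for the hyperplane class of $\bP(V_k)$, and set $B = \bP(V_1) \times \bP(V_2)$.

\subsection{Resolved joins}
\label{subsection-resolved}

The \emph{universal resolved join} is the $\bP^1$-bundle
\[
p \colon \tJ = \bP_B(\cO(-H_1) \oplus \cO(-H_2)) \to B .
\]
It parameterizes triples of lines $\ell_1 \subset V_1$, $\ell_2 \subset V_2$, $\ell \subset \ell_1 \oplus \ell_2$. Remembering only $\ell$ gives a morphism $f \colon \tJ \to \bP(V)$, and $H$ pulls back to the relative hyperplane class of $p$. The condition $\ell = \ell_k$ defines a section $\eps_k \colon B \to \tJ$ with image $\bE_k$. The divisors $\bE_1$ and $\bE_2$ are disjoint, and
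\begin{equation}
\label{eq-classes}
\bE_1 = H - H_2, \qquad \bE_2 = H - H_1, \qquad \eps_k^*H = H_k .
\end{equation}
Since $\omega_p = \cO(H_1+H_2-2H)[1]$, for $t \ge 1$ we have
\begin{equation}
\label{eq-shriek}
p_!\cO(tH) \simeq \bigoplus_{t_1+t_2=t, \ t_1,t_2 \ge 1} \cO(t_1H_1+t_2H_2)[1].
\end{equation}
In particular $p_!\cO(H) = 0$.

\begin{lemma}
\label{lemma-pushforward}
The functor $f^*$ is fully faithful, and for $0 \le t_1 < N_1$ and $0 \le t_2 < N_2$ we have
\[
f_*\cO(-t_1H_1-t_2H_2) \simeq \cO(-(t_1+t_2)H).
\]
\end{lemma}

\begin{proof}
By \eqref{eq-classes} and the projection formula, both claims follow if the natural morphism $\cO \to f_*\cO(t_2\bE_1+t_1\bE_2)$ is an isomorphism in this range. By symmetry it is enough to check this over $\bP(V) \setminus \bP(V_2)$. There $\bE_2$ is absent and $\ell$ is the graph of a map $\ell_1 \to V_2$. So over a small affine open $U \subset \bP(V_1)$, the morphism $f$ is the standard map from the total space of $\cO(-1)$ on $\bP^{N_2-1}_U$ to $\mathbf{A}^{N_2}_U$, and $\bE_1$ is the zero section. The cohomology of $\cO(t_2\bE_1)$ on this total space is
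\[
\bigoplus_{n \ge -t_2} \mathrm{H}^\bullet(\bP^{N_2-1}_U, \cO(n)).
\]
The terms with $n<0$ vanish because $t_2 < N_2$, and the others form the coordinate ring of $\mathbf{A}^{N_2}_U$.
\end{proof}

\subsection{The categorical join and its Lefschetz structure}
\label{subsection-join-lefschetz}

Let $\cA^k$ be a Lefschetz category over $\bP(V_k)$ of length $m_k$, for $k=1,2$. We abbreviate
\[
\cC = \cA^1 \otimes \cA^2, \qquad \cC_0 = \cA^1_0 \otimes \cA^2_0 .
\]
The category $\cC$ is $B$-linear. By \ref{F-generators} and \ref{F-sod}, the subcategory ${}^\perp\cC_0$ is generated by the objects $F_1 \boxtimes F_2$ with $F_k \in {}^\perp\cA^k_0$ for at least one $k$.

\begin{definition}[{\cite[\S3]{KP}}]
The \emph{resolved join} is $\tJ(\cA^1,\cA^2) = \cC_{\tJ}$. The \emph{categorical join} is its subcategory
\[
\cJ = \cJ(\cA^1,\cA^2) = \{\, C \in \cC_{\tJ} \mid \eps_1^*C \in \cA^1 \otimes \cA^2_0, \ \ \eps_2^*C \in \cA^1_0 \otimes \cA^2 \,\}.
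\]
\end{definition}

Since $f \circ \eps_k$ factors through the projection $B \to \bP(V_k)$, the subcategory $\cJ$ is $\bP(V)$-linear. Since $p \circ \eps_k = \mathrm{id}$, it contains $\cJ_0 = p^*\cC_0$.

\begin{proposition}
\label{proposition-join}
There is a $\bP(V)$-linear semiorthogonal decomposition $\cC_{\tJ} = \langle \cJ, {}^\perp\cJ \rangle$, and $\cJ$ is a Lefschetz category over $\bP(V)$ with center $\cJ_0$ and length at most $m = m_1+m_2$. In particular, $\cJ$ is the $\bP(V)$-span of $\cJ_0$. If both $\cA^k$ are right strong and moderate, so is $\cJ$.
\end{proposition}

\begin{proof}
For $i \ge 0$, let $\cJ_i \subset \cJ_0$ be generated by the categories
\[
p^*(\cA^1_{i_1} \otimes \cA^2_{i_2}), \qquad i_1,i_2 \ge 0, \quad i_1+i_2+1 \ge i .
\]
The $\cJ_i$ form a descending chain and vanish for $i \ge m$. We claim that
\begin{equation}
\label{eq-join-sod}
\cC_{\tJ} = \langle \cJ_0, \cJ_1(H), \dots, \cJ_{m-1}((m-1)H), {}^\perp\cJ \rangle .
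\end{equation}
To check this, let $F = F_1 \boxtimes F_2$ with $F_k \in \cA^k_{i_k}$ and $i_k \ge 0$.

\emph{Semiorthogonality.} If $1 \le t \le i_1+i_2+1$, then each summand of \eqref{eq-shriek} has $1 \le t_k \le i_k$ for some $k$. Hence $p_!(p^*F(tH)) \in {}^\perp\cC_0$ by \eqref{eq-twists}. This shows that $\Hom(\cJ_i(tH), \cJ_0) = 0$ for $1 \le t \le i$. As $\cJ_i \subset \cJ_0$ and $\cJ_i(iH) \subset \cJ$ for all $i$, the sequence \eqref{eq-join-sod} is semiorthogonal.

\emph{Generation.} By \eqref{eq-right} and \ref{F-bundle}, the objects $p^*F(i_1H_1+i_2H_2+eH)$ with $e \in \{0,1\}$ generate $\cC_{\tJ}$. Put $i = i_1+i_2+e$ and $C = p^*F(iH) \in \cJ_i(iH)$. By \eqref{eq-classes}, the generator in question is the source of the natural morphism
\[
C(-i_2\bE_1-i_1\bE_2) \to C .
\]
It suffices to show that the cone lies in ${}^\perp\cJ$. Filter it by order of vanishing along the two disjoint divisors. Since $\eps_{1!} = \eps_{1*}(- \otimes \cO(\bE_1))[-1]$, the factors supported on $\bE_1$ are, up to shift,
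\[
\eps_{1!}\eps_1^*(C(-s\bE_1)) \simeq \eps_{1!}\bigl(F_1((i-s)H_1) \boxtimes F_2(sH_2)\bigr), \qquad 1 \le s \le i_2 .
\]
Here $F_2(sH_2) \in {}^\perp\cA^2_0$ by \eqref{eq-twists}, so these factors lie in ${}^\perp\cJ$ by adjunction and the definition of $\cJ$. The same applies to $\bE_2$, and \eqref{eq-join-sod} follows from \ref{F-thick}.

The components $\cJ_i(iH)$ lie in $\cJ$ and generate $({}^\perp\cJ)^\perp \supset \cJ$. So they form a decomposition \eqref{eq-right} of $\cJ$, and $\cC_{\tJ} = \langle \cJ, {}^\perp\cJ \rangle$. The orthogonal ${}^\perp\cJ$ is linear because perfect complexes are dualizable.

\emph{Admissibility.} The category $\cJ_0$ is admissible, since $\cC_0$ is admissible and $p^*$ is fully faithful with both adjoints. By \ref{F-sod}, it decomposes into the categories $p^*(\fa^1_{i_1} \otimes \fa^2_{i_2})$ ordered by $i_1+i_2$, and those with equal sums are mutually orthogonal. Each $\cJ_i$ is a final segment of this decomposition, hence is right admissible. The $i$-th primitive component is the orthogonal sum of the terms with $i_1+i_2+1=i$, so it is admissible when both $\cA^k$ are right strong.

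Finally, pass to opposite categories, letting a perfect complex act through its dual. This operation commutes with tensor products and pullbacks, and hence with the formation of $\cJ$ and $\cJ_0$. It exchanges \eqref{eq-right} with \eqref{eq-left}, and right with left admissibility. So the result for the opposites of the $\cA^k$ gives the decomposition \eqref{eq-left} of $\cJ$. If both $\cA^k$ are moderate, then $m < N_1+N_2$.
\end{proof}

\section{HPD for categorical joins}
\label{section-main}

We define the functor $\Phi$ in \S\ref{subsection-functor}, and in \S\ref{subsection-proof} we show that it gives the equivalence of Theorem~\ref{theorem-main}. Keep the notation of \S\ref{section-joins}, and assume that $\cA^1$ and $\cA^2$ are right strong and moderate. If one of them is zero, then both sides of the theorem vanish. We therefore assume that they are nonzero, so that $N_k \ge 2$. We write $\bH_k$, $K_k$, $H'_k$, $\pi_k$, $\gamma_k$, $\lambda_k$ for the data of \S\ref{section-HPD} attached to $V_k$ and $\cA^k$, and put $\cB^k = (\cA^k)^\hpd$. The symbols $K$, $H'$, $\pi$ refer to $V$, and spans are taken over $\bP(\vV)$.

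\subsection{The HPD functor}
\label{subsection-functor}

Consider the projective bundles
\begin{align*}
X &= \bP_{\bH_1 \times \bH_2}(\cO(-H'_1) \oplus \cO(-H'_2)), & Y &= \bP_{\tJ}(K), \\
Z &= \bP_B(K_1 \oplus K_2), & D &= \bP_{\tJ}(K_1 \oplus K_2),
\end{align*}
where pullbacks of bundles are suppressed. The scheme $X$ is the resolved join of $\bH_1 \to \bP(\vV_1)$ and $\bH_2 \to \bP(\vV_2)$, and $Y$ is the universal hyperplane section of $\tJ$. Thus
\[
\cC_X = \tJ(\bH(\cA^1), \bH(\cA^2)), \qquad \cC_Y = \bH(\tJ(\cA^1,\cA^2)),
\]
the first join being formed over the dual spaces. For joins over the dual spaces we denote the $\bP^1$-bundle projection by $q$. There are morphisms over $B \times \bP(\vV)$
\begin{equation}
\label{eq-correspondence}
X \xrightarrow{\ b\ } Z \xleftarrow{\ p\ } D \xrightarrow{\ j\ } Y,
\end{equation}
defined as follows.
\begin{itemize}[leftmargin=*, itemsep=2pt]
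\item As $\bH_1 \times \bH_2 = \bP_B(K_1) \times_B \bP_B(K_2)$, the scheme $X$ is the universal resolved join for the bundles $K_1$, $K_2$ over the base $B$. We let $b$ be the corresponding morphism $f$ of \S\ref{subsection-resolved}.

\item The morphism $p \colon D \to Z$ is the base change of $p \colon \tJ \to B$.

\item On $\tJ$ the surjection $\vV \otimes \cO \to \cO(H)$ in \eqref{eq-K} factors through $\cO(H_1) \oplus \cO(H_2)$. Hence $K_1 \oplus K_2$ is a subbundle of $K$ with quotient $\cO(H_1+H_2-H)$. This defines $j$, and shows that $D$ is a Cartier divisor in $Y$ with
\begin{equation}
\label{eq-D}
\cO_Y(-D) \simeq \cO(H-H_1-H_2-H').
\end{equation}
\end{itemize}

Let $\cN \subset \cC_Y$ be the span of the objects
\begin{equation}
\label{eq-N}
G_Y \quad (G \in {}^\perp\cC_0) \qquad \text{and} \qquad F_Y(H) \quad (F \in \cC).
\end{equation}

\begin{lemma}
\label{lemma-orthogonal}
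Inside $\cC_Y$ we have $\cJ^\hpd = \cN^\perp$.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition-join} and \ref{F-sod}, the category $\bH(\cJ)$ is the right orthogonal in $\cC_Y$ of $\bH({}^\perp\cJ)$, which is the span of $\pi^*({}^\perp\cJ)$. Combining this with \eqref{eq-orthogonal}, we see that $\cJ^\hpd$ is the right orthogonal of the span of $\pi^*({}^\perp\cJ_0)$, where ${}^\perp\cJ_0$ is now taken in $\cC_{\tJ}$. By \ref{F-bundle} we have ${}^\perp\cJ_0 = \langle p^*({}^\perp\cC_0), p^*\cC(H) \rangle$, so this span is $\cN$.
\end{proof}

The correspondence \eqref{eq-correspondence} gives a $\bP(\vV)$-linear functor and its left adjoint
\[
\Theta = j_*p^*b_* \colon \cC_X \to \cC_Y, \qquad \Theta^* = b^*p_!j^* \colon \cC_Y \to \cC_X .
\]

\begin{lemma}
\label{lemma-theta}
Let $F \in \cC$.
\begin{enumerate}
\item \label{theta-adjoint}
We have $\Theta^*(F_Y) \simeq F_X$ and $\Theta^*(F_Y(H)) = 0$.
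\item \label{theta-unit}
The cone of the unit $F_Y \to \Theta\Theta^*(F_Y)$ lies in $\cN$.
\item \label{theta-twists}
If $F \in {}^\perp\cC_0$ and $0 \le t_k \le N_k-2$ for $k=1,2$, then $\Theta(F_X(-t_1H'_1-t_2H'_2)) \in \cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{theta-adjoint} holds because $p_!\cO \simeq \cO$ and $p_!\cO(H) = 0$. For the rest, consider the triangle
\begin{equation}
\label{eq-restriction}
F_Y(-D) \to F_Y \to j_*F_D .
\end{equation}
By \eqref{eq-D}, its first term is the twist of $(F(-H_1-H_2))_Y(H)$ by $\cO(-H')$, so it lies in $\cN$.

The unit in~\eqref{theta-unit} is the composition
\[
F_Y \to j_*F_D \to j_*p^*p_!F_D \to j_*p^*b_*b^*p_!F_D .
\]
The last two arrows are isomorphisms, because $F_D = p^*F_Z$ and the functors $p^*$ and $b^*$ are fully faithful. So \eqref{theta-unit} follows from \eqref{eq-restriction}.

Since $K_k$ has rank $N_k-1$, Lemma~\ref{lemma-pushforward} applied to $b$ identifies the object in~\eqref{theta-twists} with $j_*F_D(-(t_1+t_2)H')$. For $F \in {}^\perp\cC_0$ the first two terms of \eqref{eq-restriction} lie in $\cN$, and hence so does this twist of the third.
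\end{proof}

Let $\Gamma \colon \tJ(\cB^1,\cB^2) \to \cC_X$ be the base change of $\gamma_1 \otimes \gamma_2$ along $q$. By \ref{F-adjoints}, the base change $\Gamma^*$ of $\gamma_1^* \otimes \gamma_2^*$ is its left adjoint. We obtain a $\bP(\vV)$-linear functor and its left adjoint
\[
\Phi = \Theta\Gamma \colon \tJ(\cB^1,\cB^2) \to \cC_Y, \qquad \Phi^* = \Gamma^*\Theta^* .
\]
Since $F_X = q^*(\pi_1^* \otimes \pi_2^*)(F)$, Lemma~\ref{lemma-theta}\eqref{theta-adjoint} gives
\begin{equation}
\label{eq-generators}
\Phi^*(F_Y) \simeq q^*(\lambda_1 \otimes \lambda_2)(F), \qquad \Phi^*(F_Y(H)) = 0 \qquad \text{for all } F \in \cC .
\end{equation}

\subsection{Proof of the main theorem}
\label{subsection-proof}

Applying \ref{F-bundle} to $Y \to \tJ \to B$, we see that $\cC_Y$ is the span of the objects $F_Y$ and $F_Y(H)$ with $F = F_1 \boxtimes F_2$ and $F_k \in \cA^k$. We test the adjunction on these objects.

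\begin{proposition}
\label{proposition-unit}
The functor $\Phi^*$ vanishes on $\cN$, and for every $C \in \cC_Y$ the cone of the unit $C \to \Phi\Phi^*C$ lies in $\cN$.
\end{proposition}

\begin{proof}
As $\lambda_k$ kills ${}^\perp\cA^k_0$, the functor $\lambda_1 \otimes \lambda_2$ kills ${}^\perp\cC_0$. By \eqref{eq-generators}, the functor $\Phi^*$ therefore kills the objects \eqref{eq-N}, and hence their span.

The objects $C$ satisfying the second claim form a $\bP(\vV)$-linear subcategory. It contains $\cN$ by the first claim, and so it contains each $F_Y(H)$. It remains to treat $C = F_Y$ with $F = F_1 \boxtimes F_2$. The unit factors as
\[
F_Y \to \Theta(F_X) \to \Theta(\Gamma\Gamma^*F_X).
\]
The cone of the first arrow lies in $\cN$ by Lemma~\ref{lemma-theta}\eqref{theta-unit}. The second arrow is obtained by applying $\Theta q^*$ to the product of units
\[
\pi_1^*F_1 \boxtimes \pi_2^*F_2 \to \lambda_1F_1 \boxtimes \lambda_2F_2 .
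\]
If $R_k$ denotes the cone of $\pi_k^*F_k \to \lambda_kF_k$, then the cone of this product is an iterated extension of
\[
R_1 \boxtimes \pi_2^*F_2, \qquad \pi_1^*F_1 \boxtimes R_2, \qquad R_1 \boxtimes R_2 .
\]
By Lemma~\ref{lemma-projection}\eqref{projection-cone}, the functor $q^*$ takes all three into the subcategory generated by the objects
\[
G_X(-t_1H'_1-t_2H'_2), \qquad G \in {}^\perp\cC_0, \quad 0 \le t_k \le N_k-2 .
\]
By Lemma~\ref{lemma-theta}\eqref{theta-twists}, the functor $\Theta$ takes this subcategory into $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
Both sides are Lefschetz categories by Theorem~\ref{theorem-dual-lefschetz} and Proposition~\ref{proposition-join}. We show that $\Phi^*$ restricts to an equivalence between them.

Since $\Phi^*$ kills $\cN$, the functor $\Phi$ takes values in $\cN^\perp$, which is $\cJ^\hpd$ by Lemma~\ref{lemma-orthogonal}. The unit $C \to \Phi\Phi^*C$ thus has target in $\cN^\perp$ and cone in $\cN$. Consequently $\Phi\Phi^*$ is left adjoint to the inclusion $\cJ^\hpd \subset \cC_Y$, and
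\begin{equation}
\label{eq-idempotent}
\Phi^*C \simeq \Phi^*(\Phi\Phi^*C) \qquad \text{for all } C \in \cC_Y .
\end{equation}
For $C \in \cJ^\hpd$ the cone of the unit lies in $\cN \cap \cN^\perp = 0$. Hence $\Phi^*$ is fully faithful on $\cJ^\hpd$.

It follows that the essential image $\Phi^*(\cJ^\hpd)$ is a thick $\bP(\vV)$-linear subcategory, and by \eqref{eq-idempotent} it equals $\Phi^*(\cC_Y)$. By \eqref{eq-generators} it is therefore the span of the objects $q^*(\lambda_1F_1 \boxtimes \lambda_2F_2)$, that is, the span of $q^*(\cB^1_0 \otimes \cB^2_0)$. By Proposition~\ref{proposition-join}, applied to $\cB^1$ and $\cB^2$, this span is $\cJ(\cB^1,\cB^2)$. So we have a $\bP(\vV)$-linear equivalence
\[
\Phi^* \colon \cJ^\hpd \xrightarrow{\ \sim\ } \cJ(\cB^1,\cB^2),
\]
whose inverse is the restriction of $\Phi$.

Finally, the center of $\cJ^\hpd$ is by definition the image of $\pi^*p^*\cC_0$ under the left adjoint to the inclusion of $\cJ^\hpd$. It thus consists of the objects $\Phi\Phi^*(F_Y)$ with $F \in \cC_0$. By \eqref{eq-idempotent} and \eqref{eq-generators}, its image under $\Phi^*$ is $q^*(\lambda_1 \otimes \lambda_2)(\cC_0)$. Each $\lambda_k \colon \cA^k_0 \to \cB^k_0$ is an equivalence by Lemma~\ref{lemma-projection}\eqref{projection-center}, so this image is $q^*(\cB^1_0 \otimes \cB^2_0)$, the center of $\cJ(\cB^1,\cB^2)$.
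\end{proof}

\begin{remark}
\label{remark-functor}
The double resolved join of \cite[\S4.1]{KP} is the fiber product $X \times_Z D$. By flat base change, $\Theta$ is pullback to this scheme followed by pushforward to $Y$. Hence $\Phi$ is the functor $\gamma_{\tJ}$ of \cite[\S4.2]{KP}, and the proof also gives the more precise form of the theorem, \cite[Theorem 4.9]{KP}, which says that this particular functor induces the equivalence.
\end{remark}

\end{document}
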